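# A short proof that pointwise recurrent expansive homeomorphisms are subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Xu and Yu proved that a pointwise recurrent expansive homeomorphism of a compact metric space is conjugate to a subshift, and that the subshift is semisimple if every point is positively recurrent. We give a short proof from the definitions and two textbook facts of general topology. It uses no hyperbolic metric, no stable or unstable continua, and no hyperspace. Mañé's theorem on minimal expansive homeomorphisms, which the original proof assumes, is obtained as a special case.

## 1. Introduction

Let $f$ be a homeomorphism of a compact metric space $(X,d)$. It is *expansive* with constant $c>0$ if
$$d(f^nx,f^ny)\le c\ \text{ for all } n\in\mathbb Z\quad\Longrightarrow\quad x=y .$$
Write $\omega_f(x)$ for the set of limits of sequences $f^{n_i}x$ with $n_i\to+\infty$. The point $x$ is *positively recurrent* if $x\in\omega_f(x)$, and *negatively recurrent* if $x\in\omega_{f^{-1}}(x)$. It is *recurrent* if at least one of these holds.

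A set $E$ is *invariant* if $fE=E$. A *minimal set* is a nonempty closed invariant set that contains no smaller one. The set $\omega_f(x)$ is nonempty, closed and invariant. Hence it contains a minimal set, by Zorn's lemma, and every point of a minimal set is positively recurrent. The system is *semisimple* if $X$ is a disjoint union of minimal sets. A *subshift* is the shift map on a closed invariant subset of $\{1,\dots,s\}^{\mathbb Z}$.

**Theorem 1** (Shi–Xu–Yu [10, Theorem 1.2]). *Let $f$ be an expansive homeomorphism of a compact metric space $X$.*

*(a) If every point is recurrent, then $(X,f)$ is topologically conjugate to a subshift.*

*(b) If every point is positively recurrent, then this subshift is semisimple.*

### Previous results

Mañé [7] proved that a space carrying a minimal expansive homeomorphism is zero-dimensional. Kato [5] extended this to continuum-wise expansive homeomorphisms. Artigue [1] gave a short proof of the minimal case, using Hausdorff limits of continua and a growth lemma of Kato.

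The only proof of Theorem 1 known to me is that of [10]. It takes three substantial results as input: Mañé's theorem, Mañé's lemma on the existence of nontrivial local stable or unstable continua, and Reddy's hyperbolic metric [9].

### What is new

The contribution is a proof that needs none of these three results. Numbers below refer to the arXiv version of [10].

| Used in [10] | Used here instead |
|---|---|
| Reddy's metric and the estimates derived from it (2.6, 3.1–3.4) | Expansion at a single scale, for an explicit metric (Step 1) |
| Mañé's stable or unstable continua (2.8) | A condition on two consecutive iterates of a continuum, which reproduces itself (Step 2) |
| A hyperspace limit of stable continua (3.5), followed by a second inductive construction | One induction and a limit of points (Step 3) |
| Mañé's theorem (2.7), to place the construction outside a minimal set | Nothing: the point constructed is not positively recurrent, so it lies in no minimal set (Step 4) |

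Several ideas are inherited. Avoiding a ball by nested continua goes back to Mañé and appears in [1] and [10]. Anchoring the construction at a minimal set comes from [10]. Step 1 rests on the standard compactness argument for uniform expansivity, and its conclusion is a one-scale version of the inequality satisfied by Fathi's metric [3]. Step 5 is a lemma of Gottschalk [4], and the deduction of (b) from (a) is due to Katznelson and Weiss [6]. These last two results are cited in [10]; we include their short proofs.

### The two facts we quote

A *continuum* is a nonempty compact connected metric space. It is *nontrivial* if it has more than one point.

**(T1)** (Boundary bumping [8, Chapter V].) Let $K$ be a continuum, $x\in K$, and $B$ the closed ball in $K$ of radius $r>0$ about $x$. If $B\ne K$, then the component of $x$ in $B$ contains a point at distance exactly $r$ from $x$.

**(T2)** ([2, Section 6.2].) A compact metric space that contains no nontrivial continuum has a base of clopen sets.

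## 2. A nontrivial continuum forces a non-recurrent point

**Proposition 2.** *If $f$ is expansive and $X$ contains a nontrivial continuum, then some point of $X$ is not recurrent.*

For a suitable power of $f$, we construct a point whose past follows that of a point $p$ in a minimal set, and whose future stays away from $p$.

*Proof.* **Step 1: expansion at one scale.** Rescale $d$ so that $6$ is an expansivity constant. The compact sets
$$E_N=\{(x,y):\ d(x,y)\ge 1,\ \ d(f^nx,f^ny)\le 6\text{ for }|n|\le N\}$$
decrease and have empty intersection. So $E_N=\emptyset$ for some $N\ge1$. Put
$$g=f^N,\qquad \rho(x,y)=\max_{0\le j<N}d(f^jx,f^jy).$$
Then $\rho$ is a compatible metric, $g$ is expansive for $\rho$ with constant $6$, and
$$\rho(x,y)=1\quad\Longrightarrow\quad \rho(gx,gy)>6\ \text{ or }\ \rho(g^{-1}x,g^{-1}y)>6. \tag{1}$$
Indeed, if (1) failed, then $d(f^nx,f^ny)\le6$ for $-N\le n<2N$. Choosing $0\le j<N$ with $d(f^jx,f^jy)=1$ would give $(f^jx,f^jy)\in E_N$.

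In Steps 2–4, diameters refer to $\rho$ and dynamical terms refer to $g$.

**Step 2: long continua.** For a continuum $K\subset X$ with $\operatorname{diam}K>6$ and a point $x\in K$, let $K[x]$ be the component of $x$ in $\{y\in K:\rho(x,y)\le1\}$. It is a continuum of diameter at most $2$. By (T1) and (1),
$$\operatorname{diam}g(K[x])>6\quad\text{or}\quad\operatorname{diam}g^{-1}(K[x])>6. \tag{2}$$

By expansivity, some iterate $K$ of the given continuum has diameter greater than $6$. Pick $x\in K$. Expansivity, (1) and (2) are symmetric in $g$ and $g^{-1}$. So, replacing $g$ by $g^{-1}$ if necessary and keeping $\rho$, we may assume that $K_0:=g(K[x])$ has diameter greater than $6$.

Call a continuum $K$ *long* if
$$\operatorname{diam}g^{-1}K\le 6<\operatorname{diam}K .$$
Then $K_0$ is long. For a long $K$ the second alternative in (2) is impossible, because $K[x]\subset K$. Hence
$$K\text{ long and }x\in K\quad\Longrightarrow\quad g(K[x])\text{ long}. \tag{3}$$

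**Step 3: follow an orbit, then avoid a point.** Fix $a\in K_0$, a minimal set $M\subset\omega_g(a)$, and a point $p\in M$.

Let $m\ge0$. Starting from $K_0$, use (3) to choose successively points $x_n\in K_n$ and long continua $K_{n+1}=g(K_n[x_n])$, with
$$x_n=g^na\quad(0\le n\le m),\qquad\qquad \rho(x_n,p)>3\quad(n>m).$$
The first choice is possible because $gx_n\in K_{n+1}$, and the second because $\operatorname{diam}K_n>6$.

The nonempty compact sets $g^{-n}(K_n[x_n])$ decrease, so they have a common point $z$. Thus $\rho(g^nz,x_n)\le1$ for all $n\ge0$, and $w_m:=g^mz$ satisfies
$$\rho\big(g^kw_m,\,g^k(g^ma)\big)\le1\quad(-m\le k\le0),\qquad\rho(g^kw_m,p)\ge2\quad(k\ge1).$$
Choose $m_i\to\infty$ such that $g^{m_i}a\to p$ and $w_{m_i}$ converges, say to $w$. In the limit,
$$\rho(g^kw,g^kp)\le1\quad(k\le0),\qquad\qquad\rho(g^kw,p)\ge2\quad(k\ge1). \tag{4}$$

**Step 4: $w$ is not recurrent for $g$.** By (4), $\rho(w,p)\le1$, while $\rho(g^kw,p)\ge2$ for all $k\ge1$. So $w$ is not positively recurrent. In particular, $w\notin M$.

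Suppose that $g^{-n_i}w\to w$ with $n_i\to+\infty$. Passing to a subsequence, we have $g^{-n_i}p\to q\in M$. For every $k\in\mathbb Z$, (4) gives
$$\rho(g^kw,g^kq)=\lim_{i}\rho(g^{k-n_i}w,\,g^{k-n_i}p)\le1 .$$
By expansivity $w=q\in M$, a contradiction. So $w$ is not negatively recurrent either.

**Step 5: $w$ is not recurrent for $f$.** Let $h$ be $f$ or $f^{-1}$, and suppose that $h^{n_i}w\to w$ with $n_i\to+\infty$. We may assume that all $n_i$ have the same residue $r$ modulo $N$. Then $w\in h^r\Omega$, where $\Omega=\omega_{h^N}(w)$. The set $h^r\Omega$ is closed and $h^N$-invariant, so $\Omega\subset h^r\Omega$. Therefore
$$w\in h^r\Omega\subset h^{2r}\Omega\subset\dots\subset h^{Nr}\Omega=\Omega .$$
Since $h^N=g^{\pm1}$, this contradicts Step 4. ∎

## 3. Proof of Theorem 1

**(a)** Let $c$ be an expansivity constant for $f$. By Proposition 2 and (T2), $X$ has a base of clopen sets. By compactness, it has a finite partition into clopen sets $P_1,\dots,P_s$ of $d$-diameter at most $c$. Define $\pi:X\to\{1,\dots,s\}^{\mathbb Z}$ by
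$$\pi(x)_n=i\iff f^nx\in P_i .$$
This map intertwines $f$ with the shift. It is continuous because the $P_i$ are clopen, and injective by expansivity. Since $X$ is compact, $\pi$ is a conjugacy onto the subshift $\pi(X)$.

**(b)** Let $x\in X$, and let $M\subset\omega_f(x)$ be a minimal set. Suppose that $x\notin M$, and choose a clopen neighbourhood $U$ of $x$ disjoint from $M$.

Every point of $U$ returns to $U$ in positive time. By compactness, $U\subset\bigcup_{n=1}^{L}f^{-n}U$ for some $L$. The closed set
$$V=\bigcup_{n=0}^{L-1}f^{-n}U$$
therefore satisfies $fV\subset V$. It contains $x$, so $M\subset\omega_f(x)\subset V$. But $M$ is invariant and misses $U$, so it misses $V$, a contradiction.

Thus every point lies in a minimal set. Distinct minimal sets are disjoint, so the system is semisimple. ∎

A minimal homeomorphism is pointwise recurrent, so this also proves Mañé's theorem.

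## 4. A by-product

This section is not needed for Theorem 1. Following Kato [5], call $f$ *continuum-wise expansive* with constant $c>0$ if every continuum $C\subset X$ with $\operatorname{diam}f^nC\le c$ for all $n\in\mathbb Z$ is a single point.

**Proposition 3.** *If $f$ is continuum-wise expansive and every point is recurrent, then $X$ is totally disconnected.*

*Proof.* Suppose that $X$ contains a nontrivial continuum. We repeat Section 2 with one more standard fact [8, Chapter IV]: the subcontinua of $X$ form a compact space in the Hausdorff metric. The functions $C\mapsto\operatorname{diam}f^nC$ are continuous on this space.

In Step 1, rescale so that $c=6$. Let $E_N$ now be the compact set of continua $C$ with $\operatorname{diam}_dC\ge1$ and $\operatorname{diam}_df^nC\le6$ for $|n|\le N$. Again some $E_N$ is empty. Define $g$ and $\rho$ as before, so that
$$\operatorname{diam}_\rho C=\max_{0\le j<N}\operatorname{diam}_df^jC .$$
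For the metric $\rho$, it follows that $g$ is continuum-wise expansive with constant $6$, and that every continuum $C$ with $1\le\operatorname{diam}C\le2$ has $\operatorname{diam}gC>6$ or $\operatorname{diam}g^{-1}C>6$. With (T1) this gives (2). The rest of Steps 2 and 3 is unchanged.

In Step 3, the continuum $C_m=K_m[x_m]$ contains $w_m$ and $g^ma$. For $-m\le k\le0$, the set $g^kC_m$ lies in $K_{m+k}[x_{m+k}]$ and so has diameter at most $2$. A subsequence of $(C_{m_i})$ therefore converges to a continuum $C$ containing $w$ and $p$, with $\operatorname{diam}g^kC\le2$ for all $k\le0$.

In Step 4, expansivity was used only to obtain $w=q$. Here a subsequence of $(g^{-n_i}C)$ converges to a continuum containing $w$ and $q$, all of whose $g$-iterates have diameter at most $2$. So again $w=q$. Step 5 is unchanged, and we obtain a non-recurrent point, a contradiction. ∎
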